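\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\diver{\operatorname{div}}

\begin{document}

\title[Nash points and mean field dependent dynamics]{Nash points of games with mean field dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field type games; Nash point; mixed strategies; Bellman system; monotone operators}
\subjclass[2020]{49N70, 49N80, 91A10, 35K55, 47H05}

\begin{abstract}
We consider $N$ players who steer a common density and minimize Vlasov--McKean functionals. Bensoussan, Bul\'{\i}\v{c}ek and Frehse derived a Bellman system as a necessary condition for a Nash point of this game, and left open whether a Nash point exists. We show that the answer is decided by the dynamics. For bounded coefficients and a common control matrix, Nash points exist for all convex costs of admissible growth if and only if the drift does not depend on the density. Randomization restores existence: for compact action sets there is a mixed equilibrium, without any convexity or growth condition on the costs with respect to the density and without separability in the controls. This follows from a general existence theorem for nonconvex games on noncompact sets. We also construct smooth solutions of the Bellman system and identify them with the equilibria against deviations of small support.
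\end{abstract}

\maketitle

\section{Introduction}

Mean field games \cite{LL} describe many small players by one Bellman equation and one Fokker--Planck equation. In games of mean field type there are instead $N$ large players, and each of them takes into account the effect of his control on the density $m$, see \cite{BBrF,BHL}. Bensoussan, Bul\'{\i}\v{c}ek and Frehse \cite{BBF} allowed both the costs and the drift to depend on the value $m(t,x)$. They derived a system of $N$ Bellman equations with quadratic growth, coupled to the equation for $m$, and obtained weak solutions. This system is only a necessary condition for an equilibrium, and they point out that the existence of a Nash point of the game itself is not known.

The obstacle is that a nonlinear state equation destroys convexity. Existence results for nonlinear differential games, such as \cite{Rou}, recover convexity by requiring the nonlinearity to be weak. Randomized equilibria have been obtained for related games between teams in discrete time \cite{SSY,LaLa}. In the present setting Glicksberg's theorem \cite{Gl} does not apply directly, since the strategy sets are not strongly compact and the functionals are not weakly continuous.

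In this paper we answer the question raised in \cite{BBF}. Nash points need not exist, even in the model example of that paper. In fact, \emph{every} bounded dependence of the drift on $m$ destroys them for suitable costs, which may be taken independent of $m$. On the other hand, the monotonicity condition that is used in \cite{BBF} to define the feedback suffices for the existence of a mixed equilibrium, whenever the action sets are compact and the game is well defined. For unconstrained controls we prove that the Bellman system has smooth solutions, and that these are Nash points if the costs are convex and the drift is independent of $m$.

The mixed equilibria are constructed by a Galerkin scheme and the $(S_+)$ argument from the theory of monotone operators \cite[Chapter 27]{Ze}, applied to random strategies. That monotonicity survives such averaging was observed for Bayesian games in \cite{Ui}. For the Bellman system we use the one-sided bounds of \cite{BBF12,BBF}, together with the device of adding weak Harnack inequalities, which goes back to \cite{Ev}, see also \cite{Ca}. H\"older estimates for quadratic systems under other structure conditions are proved in \cite{BF,XZ}.

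\section{Formulation of the problem}

\subsection{The game and the Bellman system}
Let $\Omega=\R^d/\mathbb{Z}^d$ and $Q=(0,T)\times\Omega$. Player $i$ chooses a control $v^i\in L^\infty(Q;\R^M)$. We write $v=(v^1,\dots,v^N)$, and $(z,v^{-i})$ stands for $v$ with $v^i$ replaced by $z$. The density solves
\begin{equation}\label{FP}
\partial_t m-\Delta m+\diver\big(m\,g(m,v)\big)=0\ \text{ in }Q,\qquad m(0)=m_0 .
\end{equation}
The dependence of the data on $(t,x)$ is not displayed. We call $v$ \emph{admissible} if \eqref{FP} has a bounded nonnegative weak solution. This solution is unique (Section~\ref{S3}) and is denoted by $m[v]$. Player $i$ minimizes
\[
\J^i(v)=\int_Q m f^i(m,v)+\int_\Omega u_T^i\,m(T),\qquad m=m[v].
\]
An admissible $v$ is a \emph{Nash point} if
\begin{equation}\label{Nash}
\J^i(v)\le \J^i(z,v^{-i})
\end{equation}
for all $i$ and all admissible $(z,v^{-i})$. It is a \emph{localized Nash point} if for every $R$ there is $\delta>0$ such that \eqref{Nash} holds whenever, in addition, $|z|\le R$ and $z=v^i$ outside a set of measure at most $\delta$.

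Put $\Phi=mg$ and $\ell^i=f^i+mf^i_m$. Subscripts $m$ and $v$ denote partial derivatives, and gradients are row vectors. The Bellman system of \cite{BBF} consists of \eqref{FP} and
\begin{gather}
-\partial_t u^i-\Delta u^i=L^i:=\ell^i(m,v)+\nabla u^i\cdot\Phi_m(m,v),\qquad u^i(T)=u^i_T,\label{adj}\\
f^i_{v^i}(m,v)+\nabla u^i g_{v^i}(m,v)=0 .\label{FOC}
\end{gather}

We also consider controls with values in nonempty compact convex sets $V^i\subset\R^M$. In that case we set $\V^i=L^2(Q;V^i)$ and $\V=\prod_i\V^i$. A \emph{mixed equilibrium} is a tuple of independent random elements $v^i$ of $\V^i$ such that
\begin{equation}\label{mixed}
\E\,\J^i(v)\le \E\,\J^i(z,v^{-i})\qquad\text{for all $i$ and all }z\in\V^i .
\end{equation}

\subsection{Structural assumptions on $f$ and $g$}
The following assumptions hold throughout the paper. All data are smooth for $(t,x)\in\overline Q$, $m\ge0$ and $v\in\R^{NM}$, and $m_0>0$. The drift has the form
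\begin{equation}\label{g}
g(m,v)=b_1(m)\sum_{j=1}^N A^j(t,x)v^j+b_0(m)
\end{equation}
with $d\times M$ matrices $A^j$. The map $\Theta=(f^1_{v^1},\dots,f^N_{v^N})$ is monotone in the sense that
\begin{equation}\label{mon}
\Theta_v(m,v)\,\zeta\cdot\zeta>0\qquad\text{for all }\zeta\in\R^{NM}\setminus\{0\}.
\end{equation}

For unconstrained controls we also need growth conditions. Let $r,s_0\ge0$, $\alpha\in[0,1)$, $\rho=(1+m)^r$ and $k=(1+m)^{2s_0}$. We require, for all $i,j$ and $\xi\in\R^d$,
\begin{gather}
b_1^2+|mb_1'|^2\le K\rho,\qquad |b_0|^2+|mb_0'|^2\le Kk,\qquad |\xi A^i|\le K|\xi A^j|,\label{G1}\\
|\ell^i|+\rho^{-1}|\Theta|^2\le K(\rho|v|^2+k),\label{G2}\\
\sum_{j=1}^N\ell^j\ge K^{-1}\rho|v|^2-Kk,\label{G3}\\
\rho|v^i|^2+\max\{\ell^i,0\}\le K\big(\rho^{-1}|f^i_{v^i}|^2+k+|v|^{1+\alpha}\big).\label{G4}
\end{gather}
By Young's inequality, these conditions follow from the hypotheses of the existence theorem in \cite{BBF}. The smallness condition on $mb_1'/b_1$ imposed there is not needed. The restriction on $s_0$ will be
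\begin{equation}\label{s0}
s_0<1/d,\qquad s_0\le 1/2 .
\end{equation}
Finally, we call $f$ \emph{convex} if, for each $i$ and each fixed $(t,x,v^{-i})$, the function $(m,w)\mapsto mf^i(m,(w/m,v^{-i}))$ is convex on $(0,\infty)\times\R^M$. By \eqref{mon}, every $f$ that does not depend on $m$ is convex.

\subsection{Prototypical example}
Up to normalization, the model example of \cite{BBF} is contained in the family
\begin{equation}\label{proto}
f^i=\tfrac12(1+m)^r|v^i|^2+B^i(t,x)\cdot v+F^i(m),\qquad b_1=(1+m)^s .
\end{equation}
It satisfies \eqref{mon}--\eqref{G4} if $0\le2s\le r$, $|F^i|+|mF^i_m|\le Kk$, and $b_0$ and $A^j$ obey \eqref{G1}. It is convex if $r\le1$ and $mF^i(m)$ is convex, because $m(1+m)^{-r}$ is then concave.

\subsection{Statement of main results}
The first theorem characterizes the dynamics for which Nash points exist.

\begin{Theorem}\label{T1}
Let $N\ge2$ and $T>0$, and let $A^1=\dots=A^N=A\neq0$ be a constant matrix. Assume that $b_1>0$ and that $b_0$, $b_1$, $mb_0'$, $mb_1'$ are bounded. Then the following are equivalent:
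\begin{itemize}
\item[i)] $b_0$ and $b_1$ are constant;
\item[ii)] a Nash point exists for all $m_0$, $u_T$ and all convex $f$ satisfying \eqref{mon}--\eqref{s0};
\item[iii)] a Nash point exists for all $m_0$, $u_T$ and all $f$ that do not depend on $m$ and satisfy \eqref{mon}--\eqref{G4} with $r=s_0=0$.
\end{itemize}
Moreover, there are games of the form \eqref{proto} without a Nash point in which $r=s=0$, $F^i=0$, and $b_0$ is arbitrarily small in $C^1$.
\end{Theorem}

The nonexistence persists for compact action sets (Remark~\ref{R1}). The second theorem shows that randomization removes it. None of \eqref{G1}--\eqref{s0} is assumed here.

\begin{Theorem}\label{T2}
Let $V^1,\dots,V^N$ be nonempty, compact and convex, and let \eqref{g} and \eqref{mon} hold. Suppose that every $v\in\V$ is admissible, as is the case if $|b_0|+|b_1|\le K(1+m)^s$ with $s<1/d$. Then the game has a mixed equilibrium.
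\end{Theorem}

The third theorem supplies the positive part of Theorem~\ref{T1}. It also gives the Bellman system a meaning in terms of the game when no Nash point exists.

\begin{Theorem}\label{T3}
Assume \eqref{g}--\eqref{s0}. Then the system \eqref{FP}, \eqref{adj}, \eqref{FOC} has a solution $(m,u,v)$ which is smooth in $\overline Q$, and $v$ is a localized Nash point. If $b_0$ and $b_1$ are constant and $f$ is convex, then $v$ is a Nash point.
\end{Theorem}

For $r=s=0$, weak solutions were obtained in \cite{BBF} for $s_0<1/(2(d+2))$. The exponent $1/d$ is the one at which classical solutions can cease to exist for a single player on $\R^d$, see \cite{CG}. For large $r$, the paper \cite{BBF} admits values of $s_0$ beyond \eqref{s0}, and for these we prove only the conditional estimate of Proposition~\ref{P1}. We also leave open the existence of mixed equilibria for unconstrained controls.

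\section{Estimates for the mean field equation and the functionals}\label{S3}

We write $\|\cdot\|_q$ for the norm in $L^q(Q)$, or in $L^q(\Omega)$ when the time is fixed. Let $S_t$ be the heat semigroup on $\Omega$ and
\[
\D h(t)=\int_0^t\diver S_{t-\tau}h(\tau)\,d\tau .
\]
For bounded $m$, equation \eqref{FP} is equivalent to $m=S_tm_0-\D\Phi(m,v)$. The standard heat kernel estimates give
\[
\|\D h(t)\|_q\le C\int_0^t(t-\tau)^{-1/2}\|h(\tau)\|_q\,d\tau\qquad(1\le q\le\infty).
\]
They also show that $\D$ is bounded from $L^p(Q)$, $p>d+2$, into a H\"older space on $\overline Q$, and from $L^{q_0}(Q)$ into $L^2(Q)$ for some $q_0\in(1,2)$. With the weight $e^{-\lambda t}$, the norm of $\D$ on $L^q(Q)$ is $O(\lambda^{-1/2})$. Hence, for bounded $\mu$ and $h$,
\begin{equation}\label{Gron}
\mu=-\D(a\mu+h),\quad |a|\le\Gamma\quad\Longrightarrow\quad \|\mu\|_q\le C(\Gamma)\|\D h\|_q .
\end{equation}

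\begin{Lemma}\label{L1}
Let $m$ be the bounded solution of $\partial_tm-\Delta m+\diver(mb)=0$, $m(0)=m_0$, where $|b|\le\Gamma$ and $\Gamma\ge1$. Then $\int_\Omega m(t)$ is constant, $m\ge c(\Gamma)\min m_0>0$, and for $\sigma\ge1$
\begin{equation}\label{sup}
\|m\|_\infty\le C\Big(\|m_0\|_\infty+\Gamma^{d/\sigma}\sup_t\|m(t)\|_\sigma\Big).
\end{equation}
\end{Lemma}
\begin{proof}
The conservation of mass is clear, and the lower bound follows from the Gaussian lower bound for the fundamental solution \cite{Ar}. Duhamel's formula on $(\max\{t-\tau,0\},t)$ with $\tau\le1$ gives
\[
\|m(t)\|_\infty\le\|m_0\|_\infty+C\tau^{-d/(2\sigma)}\sup_{t'}\|m(t')\|_\sigma+C_1\sqrt\tau\,\Gamma\|m\|_\infty .
\]
We may assume $C_1\ge1$, and we choose $\sqrt\tau=1/(2C_1\Gamma)$.
\end{proof}

\begin{Lemma}\label{L2}
Let $v$ be admissible, $m=m[v]$, $\|v\|_\infty,\|z\|_\infty\le R$, and $h=\Phi(m,z)-\Phi(m,v)$.
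\begin{itemize}
\item[i)] If $z$ is admissible and $m,m[z]\le B$, then
\[
\|m[z]-m\|_q\le C(R,B)\|\D h\|_q\le C(R,B)\|z-v\|_q\qquad(1\le q\le\infty).
\]
\item[ii)] There is $\delta=\delta(R,\|m\|_\infty)>0$ such that $\|\D h\|_\infty\le\delta$ implies that $z$ is admissible and $m[z]\le\|m\|_\infty+1$.
\item[iii)] If $|b_0|+|b_1|\le K(1+m)^s$ with $0\le s<1/d$, then every bounded control is admissible.
\end{itemize}
\end{Lemma}
\begin{proof}
The difference $m[z]-m$ satisfies an equation as in \eqref{Gron}. This proves i), and also the uniqueness of $m[v]$.

Next, replace the flux $\Phi(n,z)$ by $\Phi(\min\{n_+,B\},z)$, which is Lipschitz in $n$. The truncated equation has a bounded solution $n$ by the contraction principle in a weighted norm, and $n>0$ by Lemma~\ref{L1}. For ii), take $B=\|m\|_\infty+1$. Then \eqref{Gron} gives $\|n-m\|_\infty\le C\delta\le1$, so the truncation is inactive. For iii), apply \eqref{sup} with $\sigma=1$ and $\Gamma=C(1+\|n\|_\infty)^s$. Since $sd<1$, this bounds $n$ independently of $B$.
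\end{proof}

For admissible $v$ and $m=m[v]$, problem \eqref{adj} is linear with bounded coefficients. Its solution $u[v]$ lies in $W^{2,1}_p(Q)$ for all $p<\infty$, and a H\"older norm of $\nabla u[v]$ is bounded in terms of $\|v\|_\infty$ and $\|m\|_\infty$, see \cite{LSU}. With $u=u[v]$ fixed, we define
\[
P^i(n,z)=nf^i(n,z)+\Phi(n,z)\cdot\nabla u^i .
\]
Then $P^i_m(m,v)=L^i$, and \eqref{FOC} says that $P^i_{v^i}(m,v)=0$.

Let $z$ be admissible and $n=m[z]$. Testing the equation for $n-m$ with $u^i$ gives
\[
\int_\Omega u^i_T(n-m)(T)=\int_Q\big(\Phi(n,z)-\Phi(m,v)\big)\cdot\nabla u^i-L^i(n-m).
\]
Therefore
\begin{equation}\label{id}
\J^i(z)-\J^i(v)=\int_Q P^i(n,z)-P^i(m,v)-P^i_m(m,v)(n-m).
\end{equation}
By Taylor's formula and Lemma~\ref{L2},
\begin{equation}\label{exp}
\J^i(z)-\J^i(v)=\int_QP^i_v(m,v)\cdot(z-v)+O\big(\|z-v\|_2^2\big),
\end{equation}
where the constant depends only on the data and on bounds for $v,z,m,n$.

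\begin{Lemma}\label{L3}
An admissible $v$ is a localized Nash point if and only if $(m[v],u[v],v)$ satisfies \eqref{FOC} almost everywhere. In particular, every Nash point satisfies \eqref{FOC}.
\end{Lemma}
\begin{proof}
For the necessity, replace $v^i$ by $v^i+\tau\zeta$, where $\zeta$ is bounded and vanishes outside a set of small measure. Let $\tau\to0$ in \eqref{exp} and use $m>0$.

For the sufficiency, let $z=(v^i+\zeta,v^{-i})$, where $|v^i+\zeta|\le R$ and $\zeta$ vanishes outside a set of measure $\delta$. If $\delta$ is small, then Lemma~\ref{L2} shows that $z$ is admissible, that $\mu=m[z]-m$ satisfies $|\mu|\le1$, and that
\[
\|\mu\|_2\le C\|\zeta\|_{q_0}\le C\delta^{1/q_0-1/2}\|\zeta\|_2 .
\]
By \eqref{g}, \eqref{mon} and the lower bound for $m$, the function $P^i(m,\cdot)$ is uniformly convex in $v^i$ on bounded sets. Hence, by \eqref{FOC}, the integrand in \eqref{id} is at least $c|\zeta|^2-C(\mu^2+|\mu||\zeta|)$. Its integral is nonnegative for small $\delta$.
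\end{proof}

\section{Nonexistence of Nash points -- Proof of Theorem~\ref{T1}}\label{S4}

The implication i)$\Rightarrow$ii) is a special case of Theorem~\ref{T3}, and ii)$\Rightarrow$iii) is clear. We now assume that i) fails and construct a game that violates iii). Two players will compete over a term that is created by the nonlinearity of the flux. Each of them can cancel the action of the other, so the only candidate for a Nash point is that nobody acts. But then it pays for the first player to act.

\subsection{Construction of the game}
A function $mb(m)$ is affine only if $b$ is constant. Hence there are constants $\bar m>0$ and $\bar v\in\R^{NM}$ such that $\varphi(m):=\Phi(m,\bar v)$ satisfies $\varphi''(\bar m)\ne0$. We set
\[
\beta=\varphi'(\bar m),\quad \gamma=\varphi''(\bar m),\quad y_i=v^i-\bar v^i,\quad Y=\sum_{i=1}^Ny_i ,
\]
so that $\Phi(m,v)=\varphi(m)+mb_1(m)AY$. Two proper subspaces do not cover a lattice, so we can choose $\xi\in2\pi\mathbb{Z}^d$ with $\xi\cdot\gamma>0$ and $\xi A\neq0$. For parameters $\Lambda>0$ and $\kappa\ge0$ put
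\begin{gather*}
\vartheta=\xi\cdot(x-\beta t),\qquad U=-\Lambda e^{4|\xi|^2(t-T)}\sin2\vartheta,\\
W(y)=\tfrac12|y|^2+\kappa\big(\sqrt{1+|y|^4}-1\big).
\end{gather*}
Then $\partial_tU+\Delta U+\beta\cdot\nabla U=0$. The function $W$ is smooth and even, it grows quadratically, and $D^2W\ge I$. Let $\epsilon_1=1$, $\epsilon_2=-1$ and $\epsilon_i=0$ for $i\ge3$. The data of the game are
\begin{equation}\label{data}
m_0=\bar m,\qquad u^i_T=\epsilon_iU(T),\qquad f^i=W(y_i)-\epsilon_ib_1(\bar m)\nabla U\cdot AY .
\end{equation}
These costs do not depend on $m$, and they satisfy \eqref{mon}--\eqref{G4} with $r=s_0=0$.

The density depends only on $Y$, and $m=\bar m$ when $Y=0$. We test \eqref{FP} with $U$ and use that $U$ and $\nabla U$ have zero spatial mean. This gives
\begin{equation}\label{red}
\J^i=\int_QmW(y_i)+\epsilon_i\Psi(Y),
\end{equation}
where, with $\mu=m-\bar m$,
\[
\Psi(Y)=\int_Q\Big(\varphi(m)-\varphi(\bar m)-\beta\mu+m\big(b_1(m)-b_1(\bar m)\big)AY\Big)\cdot\nabla U .
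\]
If $\|Y\|_\infty$ is small, Lemma~\ref{L2} yields
\begin{equation}\label{Psi}
\|\mu\|_\infty\le C\|Y\|_\infty,\qquad |\Psi(Y)|\le C_1\|Y\|_2^2 .
\end{equation}
The constants do not depend on $\kappa$.

\subsection{The control $\bar v$ is not a Nash point}\label{SS1}
Let
\[
\zeta=-\frac{(1+|\xi|^2t)\sin\vartheta}{\bar m\,b_1(\bar m)\,|\xi A|^2}\,(\xi A)^{\top},\qquad \nu=t\cos\vartheta .
\]
A direct computation gives
\[
\partial_t\nu-\Delta\nu+\beta\cdot\nabla\nu+\diver\big(\bar mb_1(\bar m)A\zeta\big)=0,\qquad \nu(0)=0 .
\]
Take $y_1=\tau\zeta$ and $y_i=0$ for $i\ge2$. By \eqref{Gron}, $\mu=\tau\nu+O(\tau^2)$ uniformly, and therefore
\[
\Psi(\tau\zeta)=\tau^2\int_Q\Big(\tfrac12\gamma\nu^2+\bar mb_1'(\bar m)\,\nu A\zeta\Big)\cdot\nabla U+O(\tau^3).
\]
Here $\nabla U=-2\Lambda e^{4|\xi|^2(t-T)}\cos(2\vartheta)\,\xi$. The functions $\cos^2\vartheta\cos2\vartheta$ and $\cos\vartheta\sin\vartheta\cos2\vartheta$ have spatial means $1/4$ and $0$, respectively. Thus
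\[
\J^1=\tau^2\Big(\frac{\bar m}2\|\zeta\|_2^2-\frac{\Lambda\,\xi\cdot\gamma}{4}\int_0^Tt^2e^{4|\xi|^2(t-T)}\,dt\Big)+O(\tau^3).
\]
We fix $\Lambda$, independently of $\kappa$, so large that the bracket is negative. Then $\J^1<0=\J^1(\bar v)$ for small $\tau\ne0$.

\subsection{No Nash point is close to $\bar v$}\label{SS2}
We claim that there is $\eta\in(0,1]$, independent of $\kappa$, such that no Nash point satisfies $\|y_i\|_\infty\le\eta$ for all $i$.

Consider such a Nash point. For $i\ge3$, formula \eqref{red} and $m>0$ force $y_i=0$. Set $I_i=\int_QW(y_i)\ge\frac12\|y_i\|_2^2$, and let $\tau\in(0,1)$. Player 1 may deviate to $-(1-\tau)y_2$, which changes $Y$ into $\tau y_2$. Since $W$ is even and convex with $W(0)=0$, the Nash inequality and \eqref{Psi} give
\[
\J^1(v)\le\big((\bar m+C\eta)(1-\tau)+2C_1\tau^2\big)I_2 .
\]
In the same way, $\J^2(v)$ is at most the same constant times $I_1$. On the other hand, $\Psi$ cancels in the sum, so
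\[
\J^1(v)+\J^2(v)\ge(\bar m-C\eta)(I_1+I_2).
\]
Fix $\tau$ with $4C_1\tau\le\bar m$. The three inequalities then imply
\begin{equation}\label{mirror}
\big(\tfrac12\tau\bar m-2C\eta\big)(I_1+I_2)\le0 .
\end{equation}
For small $\eta$ this forces $v=\bar v$, which contradicts Subsection~\ref{SS1}.

\subsection{Every Nash point is close to $\bar v$}\label{SS3}
Let $v$ be a Nash point and $u=u[v]$. By Lemma~\ref{L3},
\[
\nabla W(y_i)=\epsilon_ib_1(\bar m)\nabla UA-b_1(m)\nabla u^iA .
\]
Consequently
\begin{equation}\label{dW}
|\nabla W(y_i)|\le C_2(1+|\nabla u|).
\end{equation}
At points where all $|y_j|\le1$, convexity gives $W(y_i)\le|\nabla W(y_i)|$. At these points $|\Phi_m|\le C$ as well, because $b_0$, $b_1$, $mb_0'$, $mb_1'$ are bounded. Hence $|L^i|\le C(1+|\nabla u|)$ there.

The function $\lambda(t)=\|\nabla u(t)\|_\infty$ is continuous. If all $|y_j|\le1$ on $(t_0,T)\times\Omega$, then
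\[
\lambda(t)\le C+C\int_t^T(\tau-t)^{-1/2}\big(1+\lambda(\tau)\big)\,d\tau\qquad(t_0\le t\le T).
\]
By Gronwall's lemma, $\lambda\le C_3$ on $[t_0,T]$. The constants $C_2$ and $C_3\ge\lambda(T)$ do not depend on $\kappa$, $t_0$ or $v$.

Since $|\nabla W(y)|\ge\kappa\eta^3$ for $|y|\ge\eta$, we choose $\kappa$ with $\kappa\eta^3>C_2(2+C_3)$. By \eqref{dW}, we then have $|y_j|\le\eta$ at almost all times at which $\lambda\le C_3+1$. Thus $\lambda\le C_3+1$ on $[t_0,T]$ implies $\lambda\le C_3$ on $[t_0,T]$. By continuity, $\lambda\le C_3$ on $[0,T]$, and hence $\|y_j\|_\infty\le\eta$ for all $j$.

Together with Subsection~\ref{SS2}, this shows that the game \eqref{data} has no Nash point.

\subsection{The prototypical example}
Let $b_1=1$, $\bar m=1$, $\bar v=0$ and $\kappa=0$. Fix $\gamma\ne0$ and $\psi\in C_c^\infty(-1,1)$ with $\psi(x)=x^2/2$ near $0$. For $\eps<1/2$ define $b_0$ by
\[
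mb_0(m)=\varphi(m)=\eps^2\psi\big((m-1)/\eps\big)\,\gamma .
\]
Then \eqref{data} has the form \eqref{proto} with $r=s=0$ and $F^i=0$, and $\|b_0\|_{C^1}\le C\eps$. Moreover $\beta=0$, $\varphi''(1)=\gamma$, $|\varphi'|\le C\eps$ and $|\varphi''|\le C$. Therefore $\Lambda$, the constants in \eqref{Psi} and $\eta$ can be chosen independently of $\eps$.

At a Nash point, the functions $\tilde u^i=u^i-\epsilon_iU$ vanish at $t=T$ and satisfy $y_i=-(\nabla\tilde u^iA)^\top$ and
\[
-\partial_t\tilde u^i-\Delta\tilde u^i=\tfrac12|y_i|^2+\nabla\tilde u^i\cdot\big(AY+\varphi'(m)\big)+\epsilon_i\nabla U\cdot\varphi'(m).
\]
The right-hand side is bounded by $C(|\nabla\tilde u|^2+\eps)$. Hence the continuous function $X(t)=\sup_{t'\ge t}\|\nabla\tilde u(t')\|_\infty$ satisfies $X\le C(X^2+\eps)$ and $X(T)=0$. For small $\eps$ it follows that $X\le2C\eps$, so $\|y_i\|_\infty\le\eta$ for all $i$. Subsection~\ref{SS2} excludes this, and the proof of Theorem~\ref{T1} is complete. \qed

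\begin{Remark}\label{R1}
Subsections \ref{SS1} and \ref{SS2} use only controls with $|y_i|\le\eta$, and they need no bounds for $b_0$ and $b_1$ at infinity. Thus, for any smooth $b_0$ and $b_1>0$ that are not both constant, the game \eqref{data} with $\kappa=0$ and $V^i=\{|v^i-\bar v^i|\le\eta\}$ has no Nash point. It satisfies the hypotheses of Theorem~\ref{T2} when $\eta$ is small.

For $N=2$ this game does not even have $\eps$-Nash points for small $\eps$. Indeed, for such a point \eqref{mirror} holds with $2\eps$ on the right, so $\|y_i\|_2\le C\sqrt\eps$. Since $\J^1$ is Lipschitz in $L^2$ by \eqref{exp}, the deviation of Subsection~\ref{SS1} still gains at least $c-C\sqrt\eps$.
\end{Remark}

\section{Existence of mixed equilibria -- Proof of Theorem~\ref{T2}}

\subsection{An abstract existence theorem}
The following result requires neither strong compactness of the strategy sets, nor convexity or weak continuity of the functionals.

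\begin{Theorem}\label{TA}
Let $\V^1,\dots,\V^N$ be nonempty bounded closed convex subsets of separable Hilbert spaces $X^1,\dots,X^N$, and let $\V=\prod_i\V^i$. Let $\J^i:\V\to\R$ be Lipschitz and $\mathcal F^i:\V\to X^i$ be bounded, with
\begin{equation}\label{der}
\lim_{\tau\downarrow0}\frac{\J^i\big(v^i+\tau(z-v^i),v^{-i}\big)-\J^i(v)}{\tau}=\langle \mathcal F^i(v),z-v^i\rangle
\end{equation}
for all $v\in\V$ and $z\in\V^i$. Assume that $\mathcal F=(\mathcal F^1,\dots,\mathcal F^N)$ is of class $(S_+)$, that is, for sequences in $\V$,
\begin{equation}\label{S+}
v_n\rightharpoonup v,\quad \limsup_{n\to\infty}\langle \mathcal F(v_n),v_n-v\rangle\le0\quad\Longrightarrow\quad v_n\to v .
\end{equation}
Then there is a mixed equilibrium in the sense of \eqref{mixed}.
\end{Theorem}

\begin{proof}
Let $\V^i_n$ be the convex hull of the first $n$ points of a dense sequence in $\V^i$, and let $\pi^i_n$ be the metric projection onto $\V^i_n$. Then $\pi_n^iz\to z$ for all $z\in\V^i$. Glicksberg's theorem \cite{Gl} states that a game with compact metric strategy spaces and continuous costs has a mixed equilibrium. Let $p^1_n,\dots,p^N_n$ be the laws of such an equilibrium for the game restricted to $\prod_i\V^i_n$.

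In the weak topology, $\V^i$ is compact and metrizable, and its Borel sets are those of the norm topology. After passing to a subsequence, each sequence $(p^i_n)_n$ converges narrowly for this topology. By Skorokhod's representation theorem, there are random elements $v_n^i$ and $v^i$ on a probability space $\Sigma^i$ such that $v_n^i$ has the law $p^i_n$ and $v_n^i\rightharpoonup v^i$ almost surely. We work on the product of the spaces $\Sigma^i$, so that different players are independent.

For almost every point of $\Sigma^i$, the control $v^i_n$ minimizes over $\V^i_n$ the function
\[
z\mapsto\int\J^i(z,\cdot)\,d\textstyle\bigotimes_{j\ne i}p^j_n .
\]
The competitor $\pi^i_nv^i$ belongs to $\V^i_n$ and depends only on that point of $\Sigma^i$. We differentiate along the segment towards it and take the expectation. This gives
\[
\E\,\langle \mathcal F^i(v_n),v^i_n-\pi^i_nv^i\rangle\le0 .
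\]
Here the differentiation under the integral is justified because $\J^i$ is Lipschitz, and the integrand is measurable by \eqref{der}. Since $\mathcal F$ is bounded and $\pi_n^iv^i\to v^i$, the uniformly bounded random variables $Z_n=\langle \mathcal F(v_n),v_n-v\rangle$ satisfy
\begin{equation}\label{EZ}
\limsup_{n\to\infty}\E Z_n\le0 .
\end{equation}

Next, $\liminf Z_n\ge0$ almost surely. Indeed, suppose that $v_n\rightharpoonup v$ at a given sample point and that $Z_n$ tends to a negative limit along a subsequence. Then \eqref{S+} gives $v_n\to v$ along this subsequence, so $Z_n\to0$, a contradiction.

By dominated convergence, the negative part of $Z_n$ tends to zero in the mean. With \eqref{EZ} we obtain $\E|Z_n|\to0$. Along a subsequence, $Z_n\to0$ almost surely, and \eqref{S+} shows that $v_n\to v$ \emph{strongly}, almost surely. For every $z\in\V^i$ we conclude
\[
\E\J^i(v)=\lim_{n\to\infty}\E\J^i(v_n)\le\lim_{n\to\infty}\E\J^i(\pi^i_nz,v_n^{-i})=\E\J^i(z,v^{-i}).\qedhere
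\]
\end{proof}

\subsection{Verification of the assumptions}
The sufficient condition for admissibility in Theorem~\ref{T2} is Lemma~\ref{L2} iii). We apply Theorem~\ref{TA} with $X^i=L^2(Q;\R^M)$.

Let $v_n\rightharpoonup v$ in $\V$ and $m=m[v]$. By \eqref{g}, the functions $h_n=\Phi(m,v_n)-\Phi(m,v)$ converge weakly to zero in $L^p(Q)$ for every $p<\infty$. For $p>d+2$ the operator $\D:L^p(Q)\to C(\overline Q)$ is compact, so $\D h_n\to0$ uniformly. Lemma~\ref{L2} then gives
\[
m_n:=m[v_n]\to m\quad\text{uniformly in }Q .
\]
Since $\V$ is weakly compact, the densities $m[v]$, $v\in\V$, are uniformly bounded. By Lemma~\ref{L1} they are also bounded below by a positive constant. The gradients $\nabla u[v]$ are therefore bounded in a H\"older space.

It now follows from \eqref{exp} that $\J^i$ is Lipschitz on $\V$, and that \eqref{der} holds with the bounded map
\[
\mathcal F^i(v)=m\big(f^i_{v^i}(m,v)+b_1(m)\nabla u^iA^i\big),\qquad m=m[v],\quad u=u[v].
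\]

It remains to check \eqref{S+}. Let $v_n\rightharpoonup v$. The functions $m_nb_1(m_n)\nabla u^i[v_n]A^i$ form a relatively compact subset of $L^2$, so their pairings with $v_n^i-v^i$ tend to zero. Since $m_n\to m$ uniformly, we get
\begin{align*}
\langle \mathcal F(v_n),v_n-v\rangle&=\int_Qm\big(\Theta(m,v_n)-\Theta(m,v)\big)\cdot(v_n-v)+o(1)\\
&\ge c\|v_n-v\|_2^2+o(1).
\end{align*}
In the last step we used that \eqref{mon} holds uniformly on compact sets. This proves \eqref{S+}, and Theorem~\ref{T2} follows. \qed

\begin{Remark}
In a mixed equilibrium, almost every realization of $v^i$ is a best response. Hence \eqref{FP} and \eqref{adj} hold for each realization of $v$, while \eqref{FOC} is replaced by
\[
\E\big[m\big(f^i_{v^i}+\nabla u^ig_{v^i}\big)\,\big|\,v^i\big]\cdot(z-v^i)\ge0\quad\text{a.e. in $Q$, for all }z\in V^i .
\]
This conditional system takes the place of the Bellman system when no Nash point exists.
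\end{Remark}

\section{Algebraic estimates for the Hamiltonians}

From now on we assume \eqref{g}--\eqref{G4}. We shall use the bounds
\begin{equation}\label{aux}
|g|+|\Phi_m|\le C\big(\sqrt\rho\,|v|+\sqrt k\big),\qquad |v|^{1+\alpha}\le\eps\rho|v|^2+C(\eps)k .
\end{equation}
Summing \eqref{G4} over $i$, we obtain
\begin{equation}\label{proper}
\rho|v|^2\le C\big(\rho^{-1}|\Theta|^2+k\big).
\end{equation}
Thus $\Theta(m,\cdot)$ is proper. By \eqref{mon} it is an injective local diffeomorphism, and hence a diffeomorphism of $\R^{NM}$. For $p=(p^1,\dots,p^N)$, the equations
\begin{equation}\label{feed}
f^i_{v^i}(m,v)=-b_1(m)\,p^iA^i,\qquad i=1,\dots,N,
\end{equation}
therefore have a unique solution $v=\omega(m,p)$, and $\omega$ is smooth. We set
\[
G(m,p)=g(m,\omega),\qquad H^i(m,p)=\ell^i(m,\omega)+p^i\cdot\Phi_m(m,\omega).
\]
The next lemma is a version of the algebraic estimates in \cite[Section 3]{BBF}.

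\begin{Lemma}\label{L4}
We have $|H|+|G|^2\le C(|p|^2+k)$. Moreover, there is $\eps\in(0,1/N)$ such that the linear forms
\[
a_0(u)=-(1-N\eps)\sum_{j=1}^Nu^j,\qquad a_i(u)=u^i-\eps\sum_{j=1}^Nu^j\quad(1\le i\le N)
\]
satisfy $a_0+\dots+a_N=0$ and
\begin{equation}\label{one}
a_j(H)\le C_0\big(|a_j(p)|^2+k\big),\qquad j=0,\dots,N .
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{G1} and \eqref{feed}, $\rho^{-1}|\Theta|^2\le C|p|^2$. The first claim now follows from \eqref{proper}, \eqref{G2} and \eqref{aux}.

Put $\bar p=\sum_jp^j$. By \eqref{G3} and \eqref{aux},
\[
-\sum_jH^j\le-K^{-1}\rho|v|^2+Kk+C|\bar p|\big(\sqrt\rho\,|v|+\sqrt k\big)\le C(|\bar p|^2+k).
\]
This is \eqref{one} for $j=0$.

Let $i\ge1$. The last condition in \eqref{G1} and \eqref{feed} give
\[
|b_1\bar pA^i|\le K\sum_j|b_1p^jA^j|\le C|\Theta| .
\]
Writing $p^i=a_i(p)+\eps\bar p$ and using \eqref{G2}, we find
\[
\rho^{-1}|f^i_{v^i}|^2\le C|a_i(p)|^2+C\eps^2(\rho|v|^2+k).
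\]
We insert this into \eqref{G4}, and use \eqref{G3}, \eqref{aux} and Young's inequality:
\begin{align*}
a_i(H)&=\ell^i-\eps\sum_j\ell^j+a_i(p)\cdot\Phi_m\\
&\le C(\eps)\big(|a_i(p)|^2+k\big)+\big(C\eps^2-\eps/K\big)\rho|v|^2 .
\end{align*}
The last term is nonpositive for small $\eps$.
\end{proof}

\section{Uniform a priori estimates -- Proof of Theorem~\ref{T3}}

For $0<\lambda\le1$ we consider the system
\begin{equation}\label{hom}
\begin{aligned}
\partial_tm-\Delta m+\lambda\diver\big(mG(m,\nabla u)\big)&=0,& m(0)&=\lambda m_0,\\
-\partial_tu-\Delta u&=\lambda H(m,\nabla u),& u(T)&=\lambda u_T .
\end{aligned}
\end{equation}

\begin{Proposition}\label{P1}
Let $\sigma\ge1$, $s_0<\sigma/d$ and $s_0\le\sigma/2$. Every smooth solution of \eqref{hom} satisfies
\[
\|m\|_\infty+\|u\|_\infty+\|\nabla u\|_\infty\le C,
\]
where $C$ depends only on the data, on $\sigma$ and on an upper bound for $\sup_t\|m(t)\|_\sigma$.
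\end{Proposition}

The proof occupies the next three subsections. In the estimates for $u$ we reverse the time, so that $u$ solves a forward problem.

\subsection{Estimates for $u$}
Let $\delta=1-ds_0/\sigma>0$. The function $k(t)$ is bounded in $L^{\sigma/(2s_0)}(\Omega)$, and therefore
\begin{equation}\label{Kato}
\|S_\tau k(t)\|_\infty\le C\tau^{\delta-1}\qquad(0<\tau\le T).
\end{equation}
Set $w_j=a_j(u)$ and $E_j=e^{C_0w_j}$. By \eqref{one},
\begin{equation}\label{sub}
\partial_tE_j-\Delta E_j\le C_0^2\,kE_j .
\end{equation}
Duhamel's formula and \eqref{Kato} yield
\[
\|E_j(t)\|_\infty\le C+C\int_0^t(t-\tau)^{\delta-1}\|E_j(\tau)\|_\infty\,d\tau .
\]
By Gronwall's lemma, each $w_j$ is bounded above. Since $\sum_jw_j=0$, each $w_j$ is also bounded below. Finally, $u$ is a linear function of $w_0,\dots,w_N$, so $\|u\|_\infty\le C$.

\subsection{H\"older estimates for $u$}
We regard $u$ as a periodic function on $\R^d$. For $t<0$ we set $u(t)=u(0)$ and $k=1$. Since $u(0)$ is bounded in $C^2$, inequality \eqref{sub} gives $\partial_tE_j-\Delta E_j\le C_4k$ in the sense of distributions on $(-1,T)\times\R^d$.

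Fix $(t_0,x_0)$ with $t_0\in[0,T]$. For $R\le1$ put
\[
Q_R=[t_0-R^2,t_0]\times\overline B_R(x_0),\qquad M_j(R)=\max_{Q_R}w_j,\qquad O(R)=\sum_{j=0}^NM_j(R).
\]
On $Q_R$ we have $w_j=-\sum_{l\ne j}w_l\ge M_j(R)-O(R)$. Thus $O(R)$ bounds the oscillation of every $w_j$ on $Q_R$.

By \eqref{Kato}, the function $\phi(t)=C_4\int_{t_0-R^2}^tS_{t-\tau}k(\tau)\,d\tau$ satisfies $0\le\phi\le CR^{2\delta}$ on $Q_R$. The function
\[
h_j=e^{C_0M_j(R)}-E_j+\phi
\]
is a nonnegative supersolution of the heat equation in $Q_R$. The Dirichlet heat kernel of $B_R$ is at least $cR^{-d}$ on $\overline B_{R/2}\times\overline B_{R/2}$ for times in $[3R^2/4,R^2]$. Hence, by comparison,
\[
\frac1{|B_{R/2}|}\int_{B_{R/2}(x_0)}h_j(t_0-R^2,x)\,dx\le C\min_{Q_{R/2}}h_j .
\]
Since $w_j$ is bounded, this implies
\[
\frac1{|B_{R/2}|}\int_{B_{R/2}(x_0)}\big(M_j(R)-w_j(t_0-R^2,x)\big)\,dx\le C\big(M_j(R)-M_j(R/2)+R^{2\delta}\big).
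\]
When we sum over $j$, the functions $w_j$ cancel. We obtain, with $C>1$,
\[
O(R/2)\le(1-1/C)\,O(R)+CR^{2\delta}.
\]
Iteration gives $O(R)\le CR^\theta$ for some $\theta\in(0,1)$. In particular, $u(t)$ is bounded in $C^\theta(\Omega)$, uniformly in $t$.

\subsection{Estimates for $\nabla u$ and $m$}
Put $B=1+\|m\|_\infty$ and $\Lambda=\|\nabla u\|_\infty+B^{s_0}$. By Lemma~\ref{L4}, $|H|\le C\Lambda^2$ and $|G|\le C\Lambda$. Duhamel's formula on $(\max\{t-\tau,0\},t)$ with $\tau\le1$, combined with the H\"older estimate, gives
\[
\|\nabla u\|_\infty\le C+C\tau^{(\theta-1)/2}+C_5\sqrt\tau\,\Lambda^2 ,
\]
where we may assume $C_5\ge1$. The choice $\sqrt\tau=1/(2C_5\Lambda)$ leads to
\[
\Lambda\le B^{s_0}+C+C\Lambda^{1-\theta}+\tfrac12\Lambda .
\]
Hence $\Lambda\le CB^{s_0}$. Now \eqref{sup} with $\Gamma=CB^{s_0}$ gives $B\le C(1+B^{ds_0/\sigma})$. Since $ds_0<\sigma$, both $B$ and $\Lambda$ are bounded. This proves Proposition~\ref{P1}. \qed

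\subsection{Existence of a smooth solution}
Let $X$ be the Banach space of pairs $(m,u)$ such that $m$, $u$ and $\nabla u$ are continuous on $\overline Q$. Define $\mathcal T(m,u)=(\hat m,\hat u)$ by
\begin{gather*}
\hat m=S_tm_0-\D\big(m_+G(m_+,\nabla u)\big),\\
-\partial_t\hat u-\Delta\hat u=H(m_+,\nabla u),\qquad \hat u(T)=u_T .
\end{gather*}
The map $\mathcal T:X\to X$ is continuous. It is compact, because $\hat m$, $\hat u$ and $\nabla\hat u$ obey H\"older estimates on bounded subsets of $X$.

Suppose that $(m,u)=\lambda\mathcal T(m,u)$ with $0<\lambda\le1$. Then $m$ solves a linear equation with bounded drift. By Lemma~\ref{L1}, $m>0$ and $\|m(t)\|_1=\lambda\|m_0\|_1$, so $(m,u)$ solves \eqref{hom}. Since $m$ and $\nabla u$ are H\"older continuous, the Schauder estimates \cite{LSU}, applied alternately to the two equations, show that $(m,u)$ is smooth in $\overline Q$.

By \eqref{s0}, Proposition~\ref{P1} applies with $\sigma=1$ and bounds $(m,u)$ in $X$ independently of $\lambda$. Schaefer's fixed point theorem provides a solution for $\lambda=1$. With $v=\omega(m,\nabla u)$ we obtain a smooth solution of \eqref{FP}, \eqref{adj} and \eqref{FOC}. By Lemma~\ref{L3}, $v$ is a localized Nash point.

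\subsection{The convex case}
Let $b_0$ and $b_1$ be constant and let $f$ be convex. Fix $i$ and $(t,x)$. The flux $\Phi(n,(w/n,v^{-i}))$ is now linear in $(n,w)$, so the function
\[
(n,w)\mapsto P^i\big(n,(w/n,v^{-i})\big)
\]
is convex. By \eqref{FOC}, its gradient at $(m,mv^i)$ equals $(P^i_m(m,v),0)$. Hence the integrand in \eqref{id} is nonnegative for every deviation of player $i$, and $v$ is a Nash point. This completes the proof of Theorem~\ref{T3}. \qed

\end{document}
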